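# Sharp strong laws and central limit theorems for bifurcating Markov chains on Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delmas and Marsalle proved a weak law of large numbers for bifurcating Markov chains on Galton–Watson trees, and a central limit theorem (CLT) for sums of martingale increments. We sharpen both results. Their weak law holds almost surely, with no additional hypothesis, from almost every initial trait, and it can fail to hold almost surely from exceptional traits. For Harris ergodic kernels the strong law holds for every integrable function. For general additive functionals we give a necessary and sufficient condition for the CLT. When cells can die without offspring, the condition is $\sum_k m^k\|Q^kh\|_2^2<\infty$, and if it fails the normalised sums tend to infinity in probability. We also characterise Gaussian limits under other normalisations.

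## 1. Setting and previous results

### The model

Let $\mathcal X$ be a measurable space, $\partial$ a cemetery point, and $b\ge2$. Cells are the vertices of the $b$-ary tree with root $\varnothing$. A cell $u$ has a trait $X_u\in\mathcal X\cup\{\partial\}$ and is alive if $X_u\ne\partial$. Its *family* is $\Delta_u=(X_u,X_{u1},\dots,X_{ub})$. Let $G_n$ be the set of living cells of generation $n$, let $T_n=G_0\cup\dots\cup G_n$, and let $\mathcal F_n=\sigma(X_u:|u|\le n)$.

The root is alive. Its trait has law $\nu$ under $\mathbb P_\nu$ and equals $x$ under $\mathbb P_x$. Daughters of dead cells are dead. Given $\mathcal F_n$, the families $\Delta_u$, $u\in G_n$, are independent with laws $P(X_u,\cdot)$. Sisters may be dependent. The number $N$ of living daughters has a law that does not depend on the mother's trait, with mean $m>1$. The model of Delmas and Marsalle [DM] is the case $b=2$.

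The martingale $W_n=m^{-n}|G_n|$ converges a.s. and in $L^2$ to a limit $W$ whose law does not depend on $\nu$. The event $\{W>0\}$ is a.s. the survival event. Put
$$Pf(x)=\mathbb E_xf(\Delta_\varnothing),\qquad Qg(x)=\frac1m\mathbb E_x\sum_{u\in G_1}g(X_u),\qquad A_nf=m^{-n}\sum_{u\in G_n}f(\Delta_u).$$
All functions are measurable. A function $g$ on $\mathcal X$ is also viewed as a function of the family through the mother's trait, so that $Pg=g$.

Let $(Y_j)$ be the Markov chain with kernel $Q$. For a function $F$ of finite paths, write $F(u)$ for its value on the traits along the line from the root to $u$. Induction gives the many-to-one formula
$$\mathbb E_\nu\sum_{u\in G_j}F(u)=m^j\,\mathbb E_\nu F(Y_0,\dots,Y_j).\tag{1}$$

Throughout, $\mu$ is a $Q$-invariant probability and $\pi$ is the law of $\Delta_\varnothing$ under $\mathbb P_\mu$. Norms $\|\cdot\|_p$ refer to $\pi$, hence to $\mu$ for functions on $\mathcal X$. We use four ergodicity hypotheses, none of which involves a rate.

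* **(H)** $\mathcal X$ is a metric space and $\partial$ is isolated. $Pf$ is continuous for every bounded continuous $f$. For every $x$ and every bounded continuous $g$, $Q^ng(x)\to\mu g$.
* **(TV)** The $\sigma$-field of $\mathcal X$ is countably generated, and $Q^n(x,\cdot)\to\mu$ in total variation for every $x$ (Harris ergodicity).
* **(SM)** $\sup_{|g|\le1}\|Q^ng-\mu g\|_1\to0$ (strong mixing).
* **(M)** $\|Q^ng-\mu g\|_1\to0$ for every $g\in L^1(\mu)$.

Hypothesis (H) is that of [DM], and it makes the invariance of $\mu$ automatic. Clearly (TV) ⇒ (SM) ⇒ (M). Also (H) ⇒ (M), because bounded continuous functions are dense in $L^1(\mu)$.

Call $\nu$ *admissible* if $\nu Q^r\ll\mu$ for some $r\ge0$, and hence for all larger $r$. If $Q$ has a density with respect to $\mu$, every initial law is admissible.

### Previous results

The main theorem of [DM] extends work of Guyon [G]. It assumes (H) and takes $f$ bounded and continuous. It states that the averages of $f(\Delta_u)$ over $G_n$ and $T_n$ converge in probability to $\pi f$ on survival, and it gives a CLT for $\sum_{T_n}(f(\Delta_u)-Pf(X_u))$. The fluctuations of $\sum_{T_n}h(X_u)$ are left open.

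*Laws of large numbers.* Guyon [G] obtains almost sure convergence under a summability condition that follows from geometric ergodicity. Asmussen and Hering [AH] require uniform convergence of the mean semigroup. Bansaye, Berah and Cloez [BBC] relax this to convergence in a weighted total variation norm at a rate $a_n$ with $\sum a_n/n<\infty$, together with an $L\log L$ condition on the weight. Countable trait spaces are treated by Moy [Mo] and by André and Duchamps [AD]. For independently moving daughters, see Athreya and Kang [AK] for the empirical distribution and Weibel [We] for $L^2$ convergence.

*Fluctuations.* Bitseki Penda and Delmas [BD1, BD2] treat $\sum h(X_u)$ on the full binary tree, under geometric ergodicity with rate $\alpha$. For $2\alpha^2<1$, the CLT of [BD2] assumes $h\in L^4(\mu)$, three multilinear bounds on $P$, and a bounded density for some $\nu Q^r$. For $2\alpha^2\ge1$ they also assume a spectral expansion.

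For continuous-time branching Markov processes, Cloez and Zalduendo [CZ] assume fourth moments and exponential ergodicity. Ren, Song and Zhang [RSZ] and Dean and Horton [DH] assume spectral expansions. All these results give sufficient conditions. Several of the cited papers let the offspring law depend on the trait, which we do not.

For ordinary Markov chains, Brown, Rosenthal and Zhou [BRZ] recently showed that tightness is equivalent to the CLT. I know of no earlier necessary and sufficient condition for chains on trees with a general trait space.

## 2. Results

### The strong law

Say that *the strong law holds for $f$* if $A_nf\to W\pi f$ a.s. By Toeplitz's lemma, the averages of $f(\Delta_u)$ over $G_n$ and over $T_n$ then converge to $\pi f$ a.s. on survival.

**Theorem 1.**

(a) Let $f\in L^2(\pi)$. For $\mu$-a.e. $x$, the strong law holds for $f$ under $\mathbb P_x$ if and only if $Q^nPf(x)\to\pi f$.

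(b) Under (H), the strong law holds for each bounded continuous $f$, from $\mu$-a.e. $x$ and from every admissible $\nu$. There is an example satisfying (H) in which it fails from some $x$.

(c) Under (TV), the strong law holds for each $f\in L^1(\pi)$, from $\mu$-a.e. $x$ and from every admissible $\nu$. If $f$ is bounded, it holds from every $\nu$.

Integrability in (c) is optimal: if $f\ge0$ and $\pi f=\infty$, truncation shows that the averages tend to infinity. Theorem 1 rests on two inequalities that need no ergodicity.

**Theorem 2.** There is a constant $C=C(b,m)$ with the following properties.

(a) For $f\in L^2(\pi)$,
$$\sum_{n\ge0}\mathbb E_\mu\big(A_nf-W_nQ^nPf(X_\varnothing)\big)^2\le C\|f\|_2^2 .$$

(b) For $0\le f\in L^1(\pi)$, $\lambda>0$ and $0<\varepsilon\le1$,
$$\sum_{n\ge0}\mathbb P_\mu\Big(Q^nPf(X_\varnothing)\le\lambda,\ \ A_nf>W_nQ^nPf(X_\varnothing)+\varepsilon\lambda\Big)\le\frac{C\,\pi f}{\varepsilon^2\lambda}.$$

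### The central limit theorem

Let $f\in L^2(\pi)$ with $\pi f=0$, and put $g=Pf$. The question of [DM] is the case $f=g=h-\mu h$. Define functions of a family $(x,x_1,\dots,x_b)$ by
$$D_0=f-g(x),\qquad D_k=m^{k-1}\sum_{i:\,x_i\ne\partial}Q^{k-1}g(x_i)-m^kQ^kg(x)\quad(k\ge1),$$
and set
$$\sigma_G^2=\sum_{k\ge0}m^{-k}\|D_k\|_2^2,\qquad \sigma_T^2=\frac{m-1}{m}\sum_{k\ge0}m^{-k}\|D_0+\dots+D_k\|_2^2 .$$
Let $\gamma$ be a standard normal variable independent of the process. The converse below uses a nondegeneracy condition.

* **(N)** Either $\mathbb P(N=0)>0$, or, given the mother's trait $x$ and the set of living daughters, their traits are independent with law $Q(x,\cdot)$.

**Theorem 3.** Assume (M), let $\nu$ be admissible, and consider the condition
$$\sum_{k\ge0}m^k\|Q^kg\|_2^2<\infty.\tag{2}$$

(a) If (2) holds, then $\sigma_G$ and $\sigma_T$ are finite and, in law under $\mathbb P_\nu$,
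$$\frac{\mathbf 1_{G_n\ne\emptyset}}{\sqrt{|G_n|}}\sum_{u\in G_n}f(\Delta_u)\to\mathbf 1_{W>0}\,\sigma_G\gamma,\qquad \frac{\mathbf 1_{G_n\ne\emptyset}}{\sqrt{|T_n|}}\sum_{u\in T_n}f(\Delta_u)\to\mathbf 1_{W>0}\,\sigma_T\gamma .$$

(b) If (2) fails and (N) holds, the absolute values of both normalised sums tend to infinity in probability on $\{W>0\}$.

(c) Suppose that (H) holds and $f$ is bounded and continuous. Then (b) holds for every $\nu$. The conclusion of (a) holds for every $\nu$ such that $\sum_km^k\sup_j\nu Q^j\big((Q^kg)^2\big)<\infty$.

The CLT of [DM] is the case $g=0$ of (c). Part (a) contains the CLT of [BD2] for sums over $G_n$ and $T_n$ when $2\alpha^2<1$. It removes the fourth moment, the multilinear bounds and the boundedness of the density, and it replaces the spectral gap by (2). By (b), condition (2) cannot be weakened.

Some condition like (N) is needed in (b). Let the two daughters of $x$ be $ax\pm\epsilon$, with a common Gaussian $\epsilon$ and $|a|<1$. If $X_\varnothing=0$, then $\sum_{G_n}X_u=0$ whatever $a$ is.

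The next theorem needs neither (N) nor any integrability. Let $(\phi_k)_{k\ge0}$ be arbitrary real functions of the family, and put
$$S_n=m^{-n/2}\sum_{u\in T_n}\phi_{n-|u|}(\Delta_u),\qquad s_n^2=\int\operatorname{Var}_x(S_n)\,\mu(dx),\qquad\sigma=\sup_ns_n .$$
A variable that is not square integrable has infinite variance by convention. Sums over $G_n$ correspond to $\phi=(f,0,0,\dots)$, and sums over $T_n$ to $\phi=(f,f,\dots)$. When $s_n<\infty$, let $\bar S_n=S_n-\mathbb E_{X_\varnothing}S_n$.

Following the conditional CLT of [DeM], write $\xi_n\Rightarrow\sigma\sqrt W\gamma$ if, for all $t\in\mathbb R$ and $r\ge0$,
$$\mathbb E[e^{it\xi_n}\mid\mathcal F_r]\to\mathbb E[e^{-\sigma^2t^2W/2}\mid\mathcal F_r]\quad\text{in }L^1 .$$
This implies stable convergence, and so joint convergence in law with any sequence that converges in probability.

**Theorem 4.** Assume (M).

(a) If $\sigma<\infty$, then $\bar S_n\Rightarrow\sigma\sqrt W\gamma$ under $\mathbb P_\mu$.

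(b) If $\sigma=\infty$, then for every admissible $\nu$ and all functions $c_n$, we have $|S_n-c_n(X_\varnothing)|\to\infty$ in probability on $\{W>0\}$.

### Other normalisations

The following is an analogue for trees of Denker's theorem on strongly mixing sequences [De].

**Theorem 5.** Assume (SM), that all $s_n$ are finite, and that $\sigma\in(0,\infty]$. Under $\mathbb P_\mu$, we have $\bar S_n/s_n\Rightarrow\sqrt W\gamma$ if and only if $s_{n+1}/s_n\to1$ and $(\bar S_n/s_n)^2$ is uniformly integrable.

**Corollary 6.** Assume (SM) and $\mathbb P(N=0)>0$. Let $f,g$ be as in Theorem 3 and let $\phi=(f,0,0,\dots)$. Suppose that
$$a_n=\sum_{k\le n}m^k\|Q^kg\|_2^2\to\infty.$$
Suppose also that for some $p>2$, $\ell\ge0$ and $C$, we have $\|Q^{k+\ell}g\|_p\le C\|Q^kg\|_2$ for all $k$. This holds, for example, if $Q^\ell$ is bounded from $L^2$ to $L^p$.

Then $s_n^2\asymp a_n$, and $\bar S_n/s_n\Rightarrow\sqrt W\gamma$ under $\mathbb P_\mu$ if and only if $a_{n+1}/a_n\to1$. In that case $\bar S_n$ may be replaced by $S_n$.

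**Conventions.** Below, $C$ denotes a constant that may change from line to line. For a functional $\xi$ of the process, $\xi^{(u)}$ is the same functional of the subtree rooted at $u$. We write $u\preceq v$ if $u=v$ or $u$ is an ancestor of $v$.

## 3. A variance inequality and the weak law

**Lemma 7.** Let $M_j=F(Y_0,\dots,Y_j)$, $0\le j\le n$, be a supermartingale under $\mathbb P_\nu$, with square integrable increments $\delta_j=M_j-M_{j-1}$. Then a.s.
$$m^{-n}\sum_{u\in G_n}F(u)\le W_nF(\varnothing)+R,\qquad\text{where}\quad\mathbb E_\nu R^2\le\frac{bm}{m-1}\sum_{j=1}^nm^{-j}\mathbb E_\nu\delta_j^2 .$$
If $M$ is a martingale, the first inequality is an equality.

*Proof.* Doob's decomposition gives $M_j\le M_0+M_j'$, with equality for martingales. Here $M'_j=F'(Y_0,\dots,Y_j)$ is a martingale with $M_0'=0$ and $\mathbb E(M_j')^2\le\sum_{i\le j}\mathbb E\delta_i^2$. By (1), a relation that holds a.s. along $Y$ holds a.s. along all lines of the tree.

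Put $L_j=m^{-j}\sum_{G_j}F'(u)$ and $R=L_n$. For $v\in G_{j-1}$, the sum of $F'$ over the living daughters of $v$ has conditional mean $mF'(v)$ given $\mathcal F_{j-1}$. So $L$ is a martingale with $L_0=0$. These sums are conditionally independent, and each has at most $b$ terms. Therefore
$$\mathbb E(L_j-L_{j-1})^2\le b\,m^{-2j}\,\mathbb E\sum_{u\in G_j}F'(u)^2\le b\,m^{-j}\sum_{i\le j}\mathbb E\delta_i^2 .$$
Sum over $j$. ∎

**Lemma 8.** We have $\mathbb E_\nu|A_ng-W\mu g|\to0$ in each of the following cases:

1. (H) holds, $g$ is bounded and continuous, and $\nu$ is arbitrary.
2. (M) holds, $g$ is bounded, and $\nu$ is admissible.
3. (M) holds, $g\in L^1(\mu)$, and $\nu=\mu$.

Under (SM), the convergence in case 3 is uniform over every uniformly integrable set of functions $g$.

*Proof.* Let $g$ be bounded. Since $W_n\to W$ in $L^2$, we may assume $\mu g=0$. Lemma 7 with $M_j=Q^{n-j}g(Y_j)$ gives
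$$\mathbb E_\nu(A_ng)^2\le C\sum_{j=0}^nm^{-j}\,\nu Q^j\big((Q^{n-j}g)^2\big).$$
By dominated convergence it suffices that each integral tends to $0$ for fixed $j$. This is clear in case 1. In case 2, choose $r$ with $\nu Q^r\ll\mu$. For $j\ge r$ use (M) and absolute continuity. For $j<r$, Jensen's inequality bounds the integral by the one with $j=r$.

If $\nu=\mu$ and (SM) holds, the bound tends to $0$ uniformly over $|g|\le1$. Case 3 and its uniform version follow by truncation, because $\mathbb E_\mu|A_ng|\le\mu|g|$. ∎

## 4. The strong law

### Proof of Theorem 2(a)

Let $g=Pf$. Conditional independence gives $\mathbb E_\mu(A_nf-A_ng)^2\le m^{-n}\|f\|_2^2$. Lemma 7 with $M_j=Q^{n-j}g(Y_j)$, together with stationarity, gives
$$\mathbb E_\mu\big(A_ng-W_nQ^ng(X_\varnothing)\big)^2\le C\sum_{j=1}^nm^{-j}\big(\|Q^{n-j}g\|_2^2-\|Q^{n-j+1}g\|_2^2\big).$$
For fixed $j$, the sum of the bracket over $n\ge j$ telescopes and is at most $\|g\|_2^2\le\|f\|_2^2$. ∎

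### Proof of Theorem 2(b)

We stop the martingale along each line, in the spirit of Gundy's decomposition [Gu], and truncate at a level of order $m^j$ in generation $j$, as in [AH]. An upcrossing estimate then allows us to sum the errors over $n$.

Work under $\mathbb P_\mu$. By scaling, take $\lambda=1$. Put $g=Pf$, so that $\mu g=\pi f$. Call a sequence of events $(E_n)$ *negligible* if $\sum_n\mathbb P(E_n)\le C\mu g$. Call a sequence of variables $(R_n)$ negligible if $\sum_n\mathbb ER_n^2\le C\mu g$.

By Chebyshev's inequality, it suffices to show that on $\{Q^ng(X_\varnothing)\le1\}$, outside negligible events,
$$A_nf\le W_nQ^ng(X_\varnothing)+R_n\tag{3}$$
with $(R_n)$ negligible. We use the elementary bound
$$\sum_{j\ge0}m^j\min(2,m^{-j}z)^2\le Cz\qquad(z\ge0),\tag{4}$$
which follows by splitting the sum at $m^j=z/2$.

**Step 1: from $f$ to $g$.** Unless $f(\Delta_u)>2m^n$ for some $u\in G_n$, we have $A_nf=\sum_{G_n}\min(2,m^{-n}f(\Delta_u))$. Given $\mathcal F_n$, this truncated sum has mean at most $A_ng$. Its expected conditional variance and the probability of the exceptional event are both at most $m^n\pi\big(\min(2,m^{-n}f)^2\big)$. By (4), both errors are negligible. It remains to prove (3) with $A_ng$ on the left.

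**Step 2: the exit cells.** Fix $n$, and put $h(u)=Q^{n-|u|}g(X_u)$ for $u\in T_n$. Call $u$ *low* if $h(\varnothing)\le1$ and $h(v)\le2$ for all $v\preceq u$. Let $\mathcal L_n$ be the set of $u\in T_n\setminus\{\varnothing\}$ that have a low mother and satisfy $h(u)>2$. No cell of $\mathcal L_n$ is an ancestor of another. For $u\in\mathcal L_n$ set
$$B_u=(A_{n-|u|}g)^{(u)},\qquad\beta_u=\min(2,m^{-|u|}B_u),\qquad\eta_u=\min(2,m^{-|u|}h(u)).$$
Note that $\mathbb E[B_u\mid\mathcal F_{|u|}]=h(u)$. We claim that
$$\sum_ne_n\le C\mu g,\qquad\text{where}\quad e_n=\mathbb E\sum_{u\in\mathcal L_n}(\beta_u^2+\eta_u^2).\tag{5}$$

Fix $K$, and consider the martingale $V_i=Q^{K-i}g(Y_i)$, $0\le i\le K$. Let $J_i=1$ if there is $r<i$ with $V_r\le1$ and $V_r,\dots,V_{i-1}\le2$. Otherwise let $J_i=0$. The process $J$ is predictable. The set $I=\{i:J_i=1,\ V_i>2\}$ consists of the times at which an upcrossing of $[1,2]$ is completed.

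The submartingale $U_i=(V_i-1)^+$ vanishes at the start of each upcrossing, and $U_i\ge V_i/2$ for $i\in I$. Hence
$$\mathbb E\sum_{i\in I}V_i\le2\,\mathbb E\sum_{i=1}^KJ_i(U_i-U_{i-1})\le2\,\mathbb EU_K\le2\mu g.\tag{6}$$

Define
$$\psi_{j,k}(x)=\mathbb E_x\big[\min(2,m^{-j}A_kg)^2\big]+\min(2,m^{-j}Q^kg(x))^2 .$$
By (4), $\sum_jm^j\psi_{j,k}\le C\,Q^kg$.

Let $1\le j\le n\le K$ and $i=K-n+j$. Apply (1), and shift time by $K-n$ using stationarity. The condition that a cell of generation $j$ lies in $\mathcal L_n$ becomes
$$V_{K-n}\le1,\qquad V_{K-n},\dots,V_{i-1}\le2,\qquad V_i>2,$$
which implies $i\in I$. So generation $j$ contributes at most $m^j\mathbb E[\psi_{j,K-i}(Y_i);\,i\in I]$ to $e_n$. The map $(n,j)\mapsto(i,j)$ is injective, so
$$\sum_{n\le K}e_n\le\sum_{i=1}^K\mathbb E\Big[\sum_jm^j\psi_{j,K-i}(Y_i);\ i\in I\Big]\le C\,\mathbb E\sum_{i\in I}V_i .$$
With (6), this proves (5).

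**Step 3: a supermartingale along lines.** If $h(\varnothing)>1$, put $F\equiv0$. Otherwise put $F(v)=h(v)$ when $v$ is low, and $F(v)=m^{|u|}\eta_u$ when $v\succeq u\in\mathcal L_n$.

Along $Y$, on the event $Q^ng(Y_0)\le1$, this is the martingale $Q^{n-j}g(Y_j)$ stopped when it first exceeds $2$, with an exit value at time $j$ capped at $2m^j$. So it is a bounded supermartingale.

The increment at an exit cell $u$ lies in $[0,m^{|u|}\eta_u]$. By (1), the increments therefore satisfy
$$\sum_{j=1}^nm^{-j}\mathbb E\delta_j^2\le e_n+\sum_{j=1}^nm^{-j}\kappa_{n-j},$$
where
$$\kappa_k=\mathbb E\Big[\big(Q^kg(Y_1)-Q^{k+1}g(Y_0)\big)^2;\ Q^kg(Y_1)\le2,\ Q^{k+1}g(Y_0)\le2\Big].$$

Let $\Phi(z)=z^2$ on $[0,2]$ and $\Phi(z)=4z-4$ for $z>2$. The quantity $\Phi(y)-\Phi(z)-\Phi'(z)(y-z)$ is nonnegative, and it equals $(y-z)^2$ when $y,z\le2$. Take $y=Q^kg(Y_1)$ and $z=Q^{k+1}g(Y_0)$. Since $\Phi'$ is bounded, the linear term has mean zero. Thus
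$$\kappa_k\le\mu\big(\Phi(Q^kg)\big)-\mu\big(\Phi(Q^{k+1}g)\big),$$
and so $\sum_k\kappa_k\le\mu(\Phi(g))\le4\mu g$.

Lemma 7 and (5) now give, on $\{h(\varnothing)\le1\}$,
$$m^{-n}\sum_{v\in G_n}F(v)\le W_nh(\varnothing)+R_n',\tag{7}$$
with $(R_n')$ negligible.

**Step 4: comparison with $A_ng$.** For low $v\in G_n$ we have $F(v)=g(X_v)$. So on $\{h(\varnothing)\le1\}$,
$$A_ng-m^{-n}\sum_{v\in G_n}F(v)=\sum_{u\in\mathcal L_n}\Big(m^{-|u|}B_u-\eta_uW^{(u)}_{n-|u|}\Big).$$
Outside an event of probability at most $e_n$, we have $m^{-|u|}B_u=\beta_u$ for all $u\in\mathcal L_n$. The right side is then $\sum_{\mathcal L_n}\zeta_u$, where $\zeta_u=\beta_u-\eta_uW^{(u)}_{n-|u|}$.

By concavity of $z\mapsto\min(2,z)$, we have $\mathbb E[\zeta_u\mid\mathcal F_{|u|}]\le0$. Hence
$$\sum_{u\in\mathcal L_n}\zeta_u\le R_n'':=\sum_{u\in\mathcal L_n}\big(\zeta_u-\mathbb E[\zeta_u\mid\mathcal F_{|u|}]\big).$$

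The terms of $R_n''$, including the indicators $\mathbf 1_{u\in\mathcal L_n}$, are orthogonal. Indeed, if one cell is an ancestor of another, they are never both in $\mathcal L_n$. If $u$ and $u'$ are incomparable, condition on all traits except those of the strict descendants of $u$. The term of $u'$ is then fixed, and the term of $u$ has mean zero.

Since $\sup_k\mathbb EW_k^2\le C$, we get $\mathbb E(R_n'')^2\le\mathbb E\sum_{\mathcal L_n}\zeta_u^2\le Ce_n$. Together with (5) and (7), this proves (3). ∎

### Proof of Theorem 1

By Theorem 2(a), for $\mu$-a.e. $x$ we have $A_nf-W_nQ^nPf(x)\to0$, $\mathbb P_x$-a.s. Since $\mathbb P_x(W>0)>0$, this proves (a). It also proves the almost-everywhere statement in (b).

For (c), we may assume $f\ge0$. Under (TV), each $\psi\in L^1(\mu)$ satisfies $Q^n\psi(x)\to\mu\psi$ for $\mu$-a.e. $x$ [MT, Theorem 14.0.1]. For $L\in\mathbb N$, write $f=\min(f,L)+f_L$. Part (a) gives the strong law for $\min(f,L)$. Apply Theorem 2(b) to $f_L$, for all rational $\lambda$ and $\varepsilon$. The Borel–Cantelli lemma gives
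$$0\le\limsup_nA_nf_L\le W\pi f_L\qquad\mathbb P_\mu\text{-a.s.}$$
Letting $L\to\infty$ proves the strong law for $f$ from $\mu$-a.e. $x$.

In (b) or (c), let $\mathcal D$ be the $\mu$-null set of exceptional starting points. We have
$$A_nf=m^{-r}\sum_{u\in G_r}(A_{n-r}f)^{(u)},\qquad W=m^{-r}\sum_{u\in G_r}W^{(u)}.$$
If $\nu Q^r\ll\mu$, then a.s. no cell of $G_r$ has its trait in $\mathcal D$. So the strong law holds under $\mathbb P_\nu$. For bounded $f$ and arbitrary $\nu$, the same identities give
$$\mathbb E_\nu\limsup_n|A_nf-W\pi f|\le2\sup|f|\cdot\nu Q^r(\mathcal D).$$
Under (TV), the right side tends to $0$ as $r\to\infty$.

**The counterexample in (b).** Take the full binary tree, with the two daughters independent and identically distributed given the mother. Let
$$\mathcal X=\{0,1,\dots,\infty\}\times\{\text{finite subsets of }\mathbb N_0\}.$$
The first factor is the one-point compactification of $\mathbb N_0$. The second has the topology induced by $\{0,1\}^{\mathbb N_0}$.

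Consider all pairs $(j,\Lambda)$ with $j\ge1$, $\Lambda\subset\{1,\dots,4^j\}$ and $|\Lambda|=2^j$. Assign to them distinct integers $t(j,\Lambda)\ge2j$. Put $\theta s=\{i\ge0:i+1\in s\}$. A daughter of $(j-1,s)$ draws a uniform label $U\in\{1,\dots,4^j\}$ and receives the trait
$$\big(j,\ \theta s\cup\{t(j,\Lambda)-j:\Lambda\ni U\}\big).$$
A daughter of $(\infty,s)$ has trait $(\infty,\theta s)$.

For finite $j$ and fixed $U$, the transition is continuous in $s$. The added points are at least $j$, so the daughter's trait tends to $(\infty,\theta s)$, uniformly in $U$, when the mother's trait tends to $(\infty,s)$. Thus $P$ maps bounded continuous functions to continuous functions.

Start $Y$ at any state with finite first coordinate, and fix $i$. When the first coordinate equals a large $n$, the second can contain $i$ only if $n+i=t(j,\Lambda)$ for some pair, necessarily unique, and the label drawn at level $j$ belongs to $\Lambda$. This has probability at most $2^{-j}$. There are finitely many pairs for each $j$, so $j\to\infty$ as $n\to\infty$.

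Hence $Y_n\to(\infty,\emptyset)$ in probability. The same is clear from the states $(\infty,s)$. So (H) holds with $\mu=\delta_{(\infty,\emptyset)}$.

The function $g(j,s)=\mathbf 1_{0\in s}$ is bounded and continuous, and $\mu g=0$. Start the tree at $(0,\emptyset)$. For each $j$, the $2^j$ labels of generation $j$ all belong to some $\Lambda$. Every cell of generation $t(j,\Lambda)$ then has $g=1$. Thus $\limsup_nA_ng=1$ surely. ∎

## 5. The central limit theorem

### Two tools

We first record the usual martingale decomposition by generations. Suppose that all $s_n$ are finite, and work under $\mathbb P_\mu$. Put $H_n(x)=m^{n/2}\mathbb E_xS_n$, which is defined $\mu$-a.e., and $H_{-1}=0$. Set
$$d_k(\Delta_\varnothing)=\mathbb E[\bar S_k\mid\mathcal F_1]=m^{-k/2}\Big(\phi_k(\Delta_\varnothing)+\sum_{u\in G_1}H_{k-1}(X_u)-H_k(X_\varnothing)\Big).$$
Then $d_k\in L^2(\pi)$ and $Pd_k=0$. Telescoping and orthogonality give
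$$\bar S_n=\sum_{j=0}^nm^{-j/2}\sum_{u\in G_j}d_{n-j}(\Delta_u),\qquad s_n^2=\sum_{k=0}^n\|d_k\|_2^2 .\tag{8}$$
For $0\le j\le n$, let $R_{n,j}=\mathbb E[\bar S_n\mid\mathcal F_j]$. This is the part of (8) that comes from generations before $j$. Thus
$$\bar S_n=R_{n,j}+m^{-j/2}\sum_{u\in G_j}\bar S^{(u)}_{n-j},\qquad\mathbb E_\mu R_{n,j}^2=s_n^2-s_{n-j}^2 .\tag{9}$$

Next, let $\xi$ be a functional with $\mathbb E_x\xi=0$, and suppose that $v(x)=\mathbb E_x\xi^2$ is $\mu$-integrable. Put
$$\rho_j(x)=\mathbb E_x\big[\xi^2\min(1,m^{-j/2}|\xi|)\big]+v(x)\min(1,m^{-j}v(x)).$$
We use the bounds $|e^{iy}-1-iy+y^2/2|\le\min(y^2,|y|^3)$ and, for $y\ge0$, $|e^{-y}-1+y|\le\min(y,y^2)$. They give
$$\big|\mathbb E_xe^{itm^{-j/2}\xi}-e^{-t^2m^{-j}v(x)/2}\big|\le C_t\,m^{-j}\rho_j(x).$$
For complex numbers of modulus at most $1$, we have $|\prod z_u-\prod z_u'|\le\sum|z_u-z_u'|$. The subtrees rooted in $G_j$ are conditionally independent, so
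$$\Big|\mathbb E\Big[\exp\Big(itm^{-j/2}\sum_{u\in G_j}\xi^{(u)}\Big)\Bigm|\mathcal F_j\Big]-e^{-t^2W\mu v/2}\Big|\le C_t\big(A_j\rho_j+|A_jv-W\mu v|\big).\tag{10}$$

### Proof of Theorem 4(a)

Fix $k$, and apply (10) with $\xi=\bar S_k$ and $j=n-k$. Here $\mu v=s_k^2$. As $n\to\infty$, we have $\mathbb E_\mu A_j\rho_j=\mu\rho_j\to0$ by dominated convergence. The other term in (10) tends to $0$ in $L^1$ by Lemma 8. With (9), this gives
$$\limsup_n\mathbb E_\mu\Big|\mathbb E[e^{it\bar S_n}\mid\mathcal F_{n-k}]-e^{-t^2s_k^2W/2}\Big|\le|t|(\sigma^2-s_k^2)^{1/2}.$$
Condition on $\mathcal F_r$ and let $k\to\infty$. ∎

### Proof of Theorem 4(b)

Fix $k$ and $L$. Let $\Theta$ be the difference of two independent copies of $S_k$ started from $x$, and put
$$w(x)=\tfrac12\mathbb E_x[\Theta^2;\,|\Theta|\le L].$$
The function $w$ is bounded. As $L\uparrow\infty$, it increases to $\operatorname{Var}_xS_k$, also when this variance is infinite. Since $\sigma=\infty$, we can choose $k$ and $L$ to make $\mu w$ arbitrarily large.

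For $|y|\le1$ we have $1-\cos y\ge y^2/3$. So for $|s|\le1/L$,
$$|\mathbb E_xe^{isS_k}|^2=\mathbb E_x\cos(s\Theta)\le1-\tfrac23s^2w(x)\le e^{-2s^2w(x)/3}.$$
Let $j=n-k$. The variable $S_n-c_n(X_\varnothing)$ differs from $m^{-j/2}\sum_{G_j}S_k^{(u)}$ by an $\mathcal F_j$-measurable term. Therefore, when $m^{j/2}\ge L$ and $|t|\le1$,
$$\big|\mathbb E[e^{it(S_n-c_n(X_\varnothing))}\mid\mathcal F_j]\big|\le\exp(-t^2A_jw/3).$$

Esseen's inequality [E] states that every real random variable $\xi$ satisfies
$$\mathbb P(|\xi|\le K)\le CK\int_{-1/K}^{1/K}|\mathbb Ee^{it\xi}|\,dt$$
with an absolute constant $C$. Applying it conditionally, with $K\ge1$, gives
$$\mathbb P\big(|S_n-c_n(X_\varnothing)|\le K\mid\mathcal F_j\big)\le\min\big(1,CK(A_jw)^{-1/2}\big).$$
Multiply by $\mathbf 1_{G_j\ne\emptyset}$, which decreases a.s. to $\mathbf 1_{W>0}$. Lemma 8 yields
$$\limsup_n\mathbb P_\nu\big(|S_n-c_n(X_\varnothing)|\le K,\ W>0\big)\le\mathbb E\Big[\mathbf 1_{W>0}\min\big(1,CK(W\mu w)^{-1/2}\big)\Big].$$
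The right side tends to $0$ as $\mu w\to\infty$. ∎

### Proof of Theorem 3

For sums over $G_n$, we have $H_n=m^nQ^ng$ and $d_k=d_k^G:=m^{-k/2}D_k$. For sums over $T_n$, we have $H_n=\sum_{i\le n}m^iQ^ig$ and $d_k=d_k^T:=m^{-k/2}(D_0+\dots+D_k)$. Thus
$$d_k^T=\sum_{i\le k}m^{-(k-i)/2}d_i^G,\qquad d_k^G=d_k^T-m^{-1/2}d_{k-1}^T .\tag{11}$$
Convolution with a summable sequence is bounded on $\ell^2$. So $\sigma_G<\infty$ if and only if $\sigma_T<\infty$.

For $k\ge1$, bounding a variance by a second moment and using Cauchy–Schwarz gives
$$P\big((d_k^G)^2\big)\le b\,m^{k-1}Q\big((Q^{k-1}g)^2\big).\tag{12}$$

**(a)** By (2) and (12), both variances are finite. For both kinds of sum,
$$m^{-n/2}\|H_n\|_2\le\sum_{i\le n}m^{-(n-i)/2}\,m^{i/2}\|Q^ig\|_2\to0.\tag{13}$$
Theorem 4(a) gives $S_n\Rightarrow\sigma\sqrt W\gamma$ under $\mathbb P_\mu$. In particular, for each $t$, we have $\mathbb E_xe^{itS_n}\to\mathbb Ee^{-\sigma^2t^2W/2}$ in $\mu$-probability.

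Now let $\nu$ be admissible, and take any $r$ with $\nu Q^r\ll\mu$. Under $\mathbb P_\nu$ we have $S_n=m^{-r/2}\sum_{G_r}S_{n-r}^{(u)}+o(1)$ a.s. On $\{u\in G_r\}$, the law of $X_u$ is absolutely continuous with respect to $\mu$. Therefore, in probability and boundedly,
$$\mathbb E[e^{itS_n}\mid\mathcal F_r]\to\big(\mathbb Ee^{-\sigma^2t^2m^{-r}W/2}\big)^{|G_r|}=\mathbb E[e^{-\sigma^2t^2W/2}\mid\mathcal F_r].$$
This holds for all large $r$, so $S_n\Rightarrow\sigma\sqrt W\gamma$ under $\mathbb P_\nu$. The stated limits follow from stable convergence, since $m^{-n}|G_n|\to W$ and $m^{-n}|T_n|\to mW/(m-1)$ a.s.

**(b)** By Theorem 4(b), it suffices to show that $\sigma_G<\infty$ implies (2). Suppose first that $q=\mathbb P(N=0)>0$. On $\{N=0\}$ we have $D_k=-m^kQ^kg(x)$ for $k\ge1$. Hence
$$\|d_k^G\|_2^2\ge q\,m^k\|Q^kg\|_2^2\qquad(k\ge1),\tag{14}$$
which gives (2).

In the other case of (N), put $\tau_k=\|Q^kg\|_2^2-\|Q^{k+1}g\|_2^2$. Conditioning on the mother's trait and the set of living daughters gives $\|d_{k+1}^G\|_2^2\ge m^k\tau_k$. By (M) and approximation by bounded functions, $\|Q^kg\|_2\to0$. So
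$$\sum_km^k\|Q^kg\|_2^2=\sum_km^k\sum_{i\ge k}\tau_i\le\frac m{m-1}\sum_im^i\tau_i<\infty .$$

**(c)** Now $H_k$ and $d_k$ are defined everywhere and are bounded and continuous. Each $S_k$ is bounded, and
$$v_k(x):=\operatorname{Var}_xS_k=\sum_{j\le k}Q^jP(d_{k-j}^2)(x)$$
is bounded and continuous. In the proof of Theorem 4(b), take $L$ so large that $w=v_k$. Case 1 of Lemma 8 then applies to every $\nu$. This proves the first assertion.

For the second, use the seminorm $\|\psi\|_*=\sup_j\big(\nu Q^jP(\psi^2)\big)^{1/2}$. By (H), it dominates $\|\psi\|_2$ for bounded continuous $\psi$. The hypothesis, (11) and (12) give $\sum_k\|d_k\|_*^2<\infty$, so $\sigma<\infty$.

The pathwise identities in (8) and (9) hold under $\mathbb P_\nu$, and
$$\mathbb E_\nu R_{n,n-k}^2\le\sum_{i>k}\|d_i\|_*^2 .$$
In (10) with $\xi=\bar S_k$, the functions $\rho_j$ tend to $0$ uniformly, and case 1 of Lemma 8 applies to $v_k$. So the proof of Theorem 4(a) gives $\bar S_n\Rightarrow\sigma\sqrt W\gamma$ under $\mathbb P_\nu$. Finally, (13) holds with $\|\cdot\|_*$ in place of $\|\cdot\|_2$, which removes the centring. ∎

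## 6. Other normalisations

### Proof of Theorem 5

Put $\xi_n=\bar S_n/s_n$, for $n$ so large that $s_n>0$.

*Sufficiency.* For fixed $j$, (9) shows that $R_{n,j}/s_n\to0$ in $L^2$. Apply (10) to $\xi=\bar S_{n-j}/s_n$, for which $\mu v=s_{n-j}^2/s_n^2\to1$.

As $n$ and $j$ vary, these variables $\xi^2$ are uniformly integrable, and hence so are their conditional expectations $v$. By the uniform part of Lemma 8, the mean of the right side of (10) is at most some $\varepsilon_j$ that does not depend on $n$, with $\varepsilon_j\to0$. Thus
$$\limsup_n\mathbb E_\mu\big|\mathbb E[e^{it\xi_n}\mid\mathcal F_j]-e^{-t^2W/2}\big|\le\varepsilon_j .$$
Condition on $\mathcal F_r$ and let $j\to\infty$.

*Necessity.* We have $\xi_n^2\to W\gamma^2$ in law, and $\mathbb E\xi_n^2=1=\mathbb E[W\gamma^2]$. So $\xi_n^2$ is uniformly integrable. For $t>0$, the bound $|y-\sin y|\le y^2$ gives
$$\mathbb E\big|\mathbb E[\xi_n\mid\mathcal F_1]\big|\le t^{-1}\,\mathbb E\big|\mathbb E[\sin(t\xi_n)\mid\mathcal F_1]\big|+t .$$
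The first term tends to $0$, because the limiting conditional characteristic function is real. So $\mathbb E[\xi_n\mid\mathcal F_1]\to0$ in $L^1$. The squares of these variables are uniformly integrable, so the convergence holds in $L^2$. By (9) with $j=1$, this says that $s_{n-1}/s_n\to1$. ∎

### Proof of Corollary 6

Put $a_{-1}=0$. For $k\ge1$, (12) and (14) give
$$q\,(a_k-a_{k-1})\le\|d_k\|_2^2\le b\,(a_{k-1}-a_{k-2}).$$
Hence $s_n^2\asymp a_n$, and $s_{n+1}/s_n\to1$ if and only if $a_{n+1}/a_n\to1$. In that case $\mathbb E_\mu(S_n-\bar S_n)^2=a_n-a_{n-1}=o(s_n^2)$. It remains to check the uniform integrability in Theorem 5.

For $k>\ell$, put $c_k=m^{k/2}\|Q^{k-1-\ell}g\|_2$. Then
$$\|d_k\|_p\le Cm^{k/2}\|Q^{k-1}g\|_p\le Cc_k,\qquad\sum_{\ell<k\le n}c_k^2=O(s_n^2).$$
For $L>0$ and $k>\ell$, let
$$d_k'=d_k\mathbf 1_{|d_k|\le Lc_k}-P\big(d_k\mathbf 1_{|d_k|\le Lc_k}\big).$$
Then $|d_k'|\le2Lc_k$ and $\|d_k-d_k'\|_2^2\le CL^{2-p}c_k^2$. Put $d_k'=0$ for $k\le\ell$, and define $S_n'$ by the first formula of (8), with $d'$ in place of $d$. Since $s_n\to\infty$,
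$$\limsup_ns_n^{-2}\,\mathbb E(\bar S_n-S_n')^2\le CL^{2-p}.$$

When the cells are listed generation by generation, the terms of $S_n'$ are martingale differences. Burkholder's inequality gives
$$\mathbb E(S_n')^4\le C\,\mathbb E\Big(\sum_{\ell<k\le n}4L^2c_k^2W_{n-k}\Big)^2=O(L^4s_n^4).$$
Thus $\bar S_n/s_n$ is, for large $n$, the sum of a sequence bounded in $L^4$ and a term that is arbitrarily small in $L^2$. Its square is therefore uniformly integrable. ∎

## 7. Two examples

**The autoregressive model of [DM].** Here $Q$ has a bounded, continuous, positive density on $\mathbb R$, and [DM, Section 6] shows that $Q^n(x,\cdot)\to\mu$ weakly. The densities of $Q^n(x,\cdot)$ therefore converge pointwise, and Scheffé's lemma gives (TV). The measure $\mu$ is equivalent to Lebesgue measure, so every initial law is admissible.

Thus the strong law holds for every $f\in L^1(\pi)$ and every initial law. If a cell can have no living daughter, then for every $h\in L^2(\mu)$ and every initial law, the sum $\sum_{T_n}(h(X_u)-\mu h)$ satisfies the CLT with normalisation $\sqrt{|T_n|}$ exactly when
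$$\sum_km^k\|Q^kh-\mu h\|_2^2<\infty.$$

**Normalisations between the classical regimes.** Take any bounded offspring law with $m>1$ and $\mathbb P(N=0)>0$. Let $\mathcal X=\{-1,1\}^{\mathbb N}$, with $\mu$ uniform. Each daughter copies coordinate $i$ of her mother with probability $\lambda_i=m^{-1/2}e^{-1/(2i)}$ and otherwise resamples it uniformly. All these choices are independent.

On centred functions in $L^2(\mu)$, the operator $Q$ has norm $m^{-1/2}$, so (SM) holds. For $\beta>0$, take $f=g=\sum_{i\ge1}i^{-(1+\beta)/2}x_i$. Then
$$m^k\|Q^kg\|_2^2=\sum_ii^{-1-\beta}e^{-k/i}\asymp k^{-\beta}.$$

For $\beta>1$, Theorem 3 gives the usual CLT, although $\|Q^kg\|_2$ is not $O(\alpha^k)$ for any $\alpha$ with $m\alpha^2<1$.

For $\beta\le1$, Khintchine's inequality gives the moment hypothesis of Corollary 6 with $\ell=0$. So $(m^ns_n^2)^{-1/2}\sum_{G_n}g(X_u)\Rightarrow\sqrt W\gamma$, where $s_n^2\asymp\log n$ if $\beta=1$, and $s_n^2\asymp n^{1-\beta}$ if $\beta<1$. These normalisations do not arise from finite spectral expansions, whose corrections to the variance are integer powers of $n$.
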